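\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\cL}{{\cal L}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Lu's splitting lemma\\ for $C^1$-functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Theorem~1.1 of \cite{Lu1} is a splitting lemma for functionals that are
$C^1$ on a Hilbert space and $C^2$ only on a dense Banach subspace. It is
the result by which G.~Lu repaired his work \cite{Lu} on the Conley
conjecture for Lagrangian systems, and its proof depends on a parameterized
form of the Morse--Palais lemma of Duc, Hung and Khai \cite{DHK}. In this
note we prove the full theorem without using any Morse lemma. After the usual
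reduction, the change of variables is $u^++u^-\mapsto e^tu^++e^{-t}u^-$,
where $t$ solves one monotone scalar equation in a fixed compact interval.
This formula also shows that the chart is a homeomorphism in the Banach
topology, and that it commutes with iteration maps.
\end{abstract}

\section{The splitting lemma for $C^1$-functionals}\label{sec:1}

This section contains the statement of \cite[Th.~1.1]{Lu1} and a complete
proof, which uses only the implicit function theorem and textbook linear
functional analysis. The origins of the ideas, and a comparison with earlier
proofs, are given in Section~\ref{sec:3}.

Consider a real Hilbert space $H$, with inner product $(\cdot,\cdot)$, norm
$\|\cdot\|$ and origin $\theta$, and a Banach space $(X,\|\cdot\|_X)$
subject to
\begin{description}
\item[(S)] $X$ is a dense subspace of $H$, and $\|x\|\le\|x\|_X$ on $X$.
\end{description}
Let $V\subset H$ be an open neighborhood of $\theta$, and let $V_X$ be
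$V\cap X$ with the topology of $X$. Write $L_s(H)$ for the bounded
self-adjoint operators on $H$. We are given $\cL\in C^1(V,\R)$, having
$\theta$ as an isolated critical point, and maps $A\in C^1(V_X,X)$ and
$B\in C(V_X,L_s(H))$ with
\begin{equation}\label{e:AB}
\cL'(x)u=(A(x),u),\qquad (A'(x)u,v)=(B(x)u,v)
\end{equation}
for $x\in V_X$ and $u,v\in X$. Since $X$ is dense, this says that $A(x)$ is
the gradient of $\cL$ at $x$ and that $A'(x)=B(x)|_X$. The hypotheses on $B$
are the following.
\begin{description}
\item[(B1)] Every $u\in H$ with $B(\theta)u\in X$ lies in $X$, and so does
every eigenvector of $B(\theta)$ with a negative eigenvalue.
\item[(B2)] For $x\in V\cap X$ one has $B(x)=P(x)+Q(x)$, with $P(x)$
positive definite and $Q(x)$ compact. Whenever $x_k\in V\cap X$ and
$\|x_k\|\to0$,
$$
\|P(x_k)u-P(\theta)u\|\to0\quad\forall u\in H,\qquad
\|Q(x_k)-Q(\theta)\|\to0 .
$$
There are $\eta_0,C_0>0$ such that $(P(x)u,u)\ge C_0\|u\|^2$ for all
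$u\in H$ and all $x\in V\cap X$ with $\|x\|<\eta_0$.
\end{description}

Taking symmetric parts in $B(\theta)=P(\theta)+Q(\theta)$, we see that
$B(\theta)$ is a compact perturbation of a self-adjoint operator $\ge C_0$.
By Weyl's theorem, bounded self-adjoint operators with compact difference
have the same essential spectrum \cite[\S XIII.4]{RS}. So the spectrum of
$B(\theta)$ in $(-\infty,C_0/2]$ consists of finitely many eigenvalues of
finite multiplicity. Let
$$
H=H^0\oplus H^-\oplus H^+,\qquad H^\pm=H^+\oplus H^-,
$$
be the decomposition into the null, negative and positive spectral
subspaces, with orthogonal projections $P^0,P^-,P^+$. Then $B(\theta)$ is
invertible on $H^\pm$, and the {\it nullity} $m^0=\dim H^0$ and the
{\it Morse index} $m^-=\dim H^-$ are finite. By (B1),
$H^0\oplus H^-\subset X$. Hence the three projections restrict to bounded
operators on $X$, and $X^\pm:=X\cap H^\pm=(I-P^0)X$ is closed in $X$ and
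dense in $H^\pm$.

For a subspace $E\subset H$ put $B_E(\delta)=\{u\in E:\|u\|<\delta\}$. For
$u=u^++u^-\in H^\pm$ and $t\in\R$ put
$$
q(u)=\|u^+\|^2-\|u^-\|^2,\qquad g_tu=e^tu^++e^{-t}u^-,
$$
and let $D_\delta=B_{H^+}(\delta)+B_{H^-}(\delta)$.

\begin{theorem}\label{th:main}
Assume {\rm (S), (B1)} and {\rm (B2)}. Then there are $\epsilon>0$, a $C^1$
map $h:B_{H^0}(\epsilon)\to X^\pm$ with $h(\theta)=\theta$ and
\begin{equation}\label{e:h}
(I-P^0)A(z+h(z))=0\qquad\forall z\in B_{H^0}(\epsilon),
\end{equation}
and an origin-preserving homeomorphism
$$
\Phi:B_{H^0}(\epsilon)\times D_\epsilon\to W,\qquad
\Phi(z,u)=z+h(z)+\phi_z(u),\quad \phi_z(u)\in H^\pm,
$$
onto an open neighborhood $W$ of $\theta$ in $H$, such that
\begin{equation}\label{e:split}
\cL(\Phi(z,u))=\|u^+\|^2-\|u^-\|^2+\cL^\circ(z),\qquad
\cL^\circ(z):=\cL(z+h(z)),
\end{equation}
and $\Phi(z,u)\in X$ whenever $u\in X$. In addition, for
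$z\in B_{H^0}(\epsilon)$:
\begin{description}
\item[(i)] $\Phi(z,\theta)=z+h(z)$, and $\phi_z(u)\in H^-$ exactly when
$u^+=\theta$;
\item[(ii)] $h'(z)=-[(I-P^0)A'(z+h(z))|_{X^\pm}]^{-1}
(I-P^0)A'(z+h(z))|_{H^0}$;
\item[(iii)] $\cL^\circ$ is $C^2$, $d^2\cL^\circ(\theta)=0$, and
$d\cL^\circ(z)\zeta=(A(z+h(z)),\zeta)$ for $\zeta\in H^0$;
\item[(iv)] $\theta$ is an isolated critical point of $\cL^\circ$;
\item[(v)] $\Phi:B_{H^0}(\epsilon)\times(D_\epsilon\cap X)\to W\cap X$ is
a homeomorphism for the topology of $X$.
\end{description}
\end{theorem}

Without (v), this is \cite[Th.~1.1]{Lu1}; item (v) is a by-product of the
proof. For an Abelian group $\K$, the critical groups of a function $f$ at
$\theta$ are
$C_*(f,\theta;\K)=H_*(f_c\cap U,(f_c\cap U)\setminus\{\theta\};\K)$, where
$c=f(\theta)$, $f_c=\{f\le c\}$ and $U$ is any neighborhood of $\theta$. The
next statement is derived in Section~\ref{sec:2}.

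\begin{corollary}\label{cor:shift}{\rm (Shifting)}
The inclusion $X\subset H$ induces an isomorphism
$C_*(\cL|_{V_X},\theta;\K)\cong C_*(\cL,\theta;\K)$, and
$$
C_j(\cL,\theta;\K)\cong C_{j-m^-}(\cL^\circ,\theta;\K)\qquad\forall j.
$$
\end{corollary}

The map $\phi_z$ comes from the following lemma. By the {\it orbit} of $u$
we mean $\{g_tu:t\in\R\}$. Note that $\{t:g_tu\in D_\delta\}$ is an
interval, and that $q$ increases strictly along every nonzero orbit, because
$\frac{d}{dt}q(g_tu)=2\|g_tu\|^2$.

\begin{lemma}\label{lem:slide}
Let $\Lambda$ be a metric space, let $\delta,T>0$, and let
$F:\Lambda\times D_\delta\to\R$ be continuous. Suppose that for each
$z\in\Lambda$:
\begin{description}
\item[(a)] for $u\ne\theta$, the function $t\mapsto F(z,g_tu)$ is strictly
increasing on $\{t:g_tu\in D_\delta\}$;
\item[(b)] $q(g_{-T}v)\le F(z,v)\le q(g_Tv)$ for all $v\in D_\delta$.
\end{description}
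Let $0<\epsilon\le e^{-T}\delta$. Then for $(z,u)\in\Lambda\times D_\epsilon$
the orbit of $u$ contains exactly one point $\phi_z(u)\in D_\delta$ with
\begin{equation}\label{e:slide}
F(z,\phi_z(u))=q(u),
\end{equation}
and $\phi_z(u)=g_tu$ for some $t\in[-T,T]$. The map
$(z,u)\mapsto(z,\phi_z(u))$ is a homeomorphism of $\Lambda\times D_\epsilon$
onto an open subset of $\Lambda\times H^\pm$.
\end{lemma}

\noindent{\bf Proof}. If $u\in D_\epsilon$, then $g_tu\in D_\delta$ for
$|t|\le T$. Applying (b) to $v=g_{-T}u$ and to $v=g_Tu$ gives
$$
F(z,g_{-T}u)\le q(u)\le F(z,g_Tu).
$$
So $\phi_z(u)$ exists by the intermediate value theorem, and it is unique by
(a). (The orbit of $\theta$ is a single point.) In the same way, by (b) as it
stands, the orbit of $v\in D_\delta$ contains exactly one point $\psi_z(v)$
with $q(\psi_z(v))=F(z,v)$, and $\psi_z(v)=g_tv$ for some $t\in[-T,T]$.

Both maps are jointly continuous. Indeed, let $(z_k,u_k)\to(z,u)$ in
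$\Lambda\times D_\epsilon$, and write $\phi_{z_k}(u_k)=g_{t_k}u_k$ with
$|t_k|\le T$. Every subsequence has a further subsequence along which $t_k$
tends to some $t\in[-T,T]$. Along it, $g_{t_k}u_k\to g_tu\in D_\delta$ and
$F(z,g_tu)=q(u)$, so the limit is $\phi_z(u)$. The same argument applies to
$\psi$.

Finally, for $u\in D_\epsilon$ and $v\in D_\delta$, the equations
$v=\phi_z(u)$ and $u=\psi_z(v)$ are equivalent: each says that $u$ and $v$
lie on one orbit and that $F(z,v)=q(u)$. So the image of our map is the open
set $\{(z,v)\in\Lambda\times D_\delta:\psi_z(v)\in D_\epsilon\}$, and its
inverse is $(z,v)\mapsto(z,\psi_z(v))$. $\Box$\vspace{2mm}

\noindent{\bf Proof of Theorem~\ref{th:main}}.\quad
\textsf{Step 1}. {\it The reduction.}
The operator $B(\theta)$ is bijective on $H^\pm$, and $B(\theta)|_X=A'(\theta)$
is bounded on $X$. By (B1) it restricts to a bounded bijection of $X^\pm$,
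which is an isomorphism by the open mapping theorem. Since $A(\theta)=0$, the
implicit function theorem applies at the origin of $H^0\times X^\pm$ to
$(z,x)\mapsto(I-P^0)A(z+x)\in X^\pm$. It gives a locally unique $C^1$
solution $h:B_{H^0}(\delta)\to X^\pm$ of (\ref{e:h}), with
$h(\theta)=\theta$ and with the derivative stated in (ii).

Write $p(z)=z+h(z)$. As $A(p(z))\in H^0$ and $h'(z)\zeta\perp H^0$,
$$
d\cL^\circ(z)\zeta=(A(p(z)),\zeta+h'(z)\zeta)=(A(p(z)),\zeta)
\qquad\forall\zeta\in H^0.
$$
The right side is $C^1$ in $z$. Its derivative at $\theta$ in a direction
$\xi$ is $(B(\theta)p'(\theta)\xi,\zeta)$, which vanishes because
$B(\theta)\zeta=0$. This proves (iii). If $d\cL^\circ(z)=0$, then
$A(p(z))=0$, so $p(z)$ is a critical point of $\cL$. For small $z$ this
forces $p(z)=\theta$, and so $z=P^0p(z)=\theta$. This proves (iv).
\vspace{2mm}

\textsf{Step 2}. {\it There are $\rho,a,C>0$ such that $B_H(\rho)\subset V$
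and, for all $x\in B_H(\rho)\cap X$, $u^-\in H^-$ and $u^+\in H^+$,}
\begin{equation}\label{e:hess}
\begin{gathered}
\|B(x)\|\le C,\qquad (B(x)u^-,u^-)\le-a\|u^-\|^2,\\
(B(x)u^+,u^+)\ge a\|u^+\|^2.
\end{gathered}
\end{equation}

Otherwise one of the three inequalities fails, with $C=k$ or $a=1/k$, along a
sequence $x_k\in V\cap X$ with $\|x_k\|\to0$. By (B2), $B_k:=B(x_k)$
converges strongly to $B(\theta)$. The first inequality cannot fail, by the
uniform boundedness principle. Nor can the second, since strong convergence
is uniform on the unit sphere of the finite-dimensional space $H^-$.

If the third fails, there are unit vectors $u_k\in H^+$ with
$(B_ku_k,u_k)<1/k$. Passing to a subsequence, write $u_k=u+v_k$ with
$u\in H^+$ and $v_k\rightharpoonup0$. Then $\|v_k\|^2\to1-\|u\|^2$. Also
$\|Q(x_k)v_k\|\to0$, because $Q(x_k)$ tends in norm to the compact operator
$Q(\theta)$. Therefore
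\begin{align*}
(B_ku_k,u_k)&=(B_ku,u+2v_k)+(P(x_k)v_k,v_k)+(Q(x_k)v_k,v_k)\\
&\ge(B(\theta)u,u)+C_0(1-\|u\|^2)+o(1).
\end{align*}
The two constant terms are nonnegative and do not both vanish. This is a
contradiction.
\vspace{2mm}

\textsf{Step 3}. Decrease $\delta$ so that $p(z)+D_\delta\subset B_H(\rho)$
for all $z\in B_{H^0}(\delta)$. {\it Then
$$
F(z,u)=\cL(p(z)+u)-\cL(p(z)),\qquad (z,u)\in B_{H^0}(\delta)\times D_\delta,
$$
satisfies {\rm (a)} and {\rm (b)} of Lemma~\ref{lem:slide} for some $T>0$.}

First let $u\in D_\delta\cap X$, and put $B_s=B(p(z)+su)$ for $0\le s\le1$.
We have $\frac{d}{ds}A(p(z)+su)=B_su$ and $A(p(z))\perp H^\pm$. Hence, for
$v\in H^\pm$,
$$
D_2F(z,u)v=\int_0^1(B_su,v)\,ds,\qquad
F(z,u)=\int_0^1(1-s)(B_su,u)\,ds .
$$
Take $v=u^+-u^-$ in the first formula. The mixed terms cancel by symmetry,
and (\ref{e:hess}) gives
\begin{equation}\label{e:mono}
D_2F(z,u)(u^+-u^-)\ge a\|u\|^2 .
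\end{equation}
In the second formula use (\ref{e:hess}) and
$2|(B_su^+,u^-)|\le\frac a2\|u^+\|^2+\frac{2C^2}{a}\|u^-\|^2$, and then the
same bound with $u^+$ and $u^-$ exchanged. With $b=C/2+C^2/a$ we obtain
\begin{equation}\label{e:two}
\frac a4\|u^+\|^2-b\|u^-\|^2\le F(z,u)\le b\|u^+\|^2-\frac a4\|u^-\|^2 .
\end{equation}
Since $\cL$ is $C^1$ and $X^\pm$ is dense in $H^\pm$, both (\ref{e:mono}) and
(\ref{e:two}) hold for all $u\in D_\delta$. Now (\ref{e:mono}) says that
$\frac{d}{dt}F(z,g_tu)\ge a\|g_tu\|^2$, which gives (a). And (\ref{e:two})
gives (b) for any $T>0$ with $e^{2T}\ge\max\{4/a,b\}$.
\vspace{2mm}

\textsf{Step 4}. Apply Lemma~\ref{lem:slide} with $\epsilon=e^{-T}\delta$
and $\Lambda=B_{H^0}(\epsilon)$. The map
$$
S:\Lambda\times H^\pm\to\Lambda+H^\pm,\qquad S(z,v)=p(z)+v,
$$
is a homeomorphism onto an open subset of $H$, with inverse
$w\mapsto(P^0w,w-p(P^0w))$. So $\Phi(z,u):=S(z,\phi_z(u))$ is a homeomorphism
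onto an open set $W$, and (\ref{e:slide}) is (\ref{e:split}). The formula
$\phi_z(u)=e^tu^++e^{-t}u^-$ gives (i), and in particular
$\Phi(\theta,\theta)=\theta$. It also shows that $\Phi(z,u)\in X$ if and only
if $u\in X$. This completes the proof of \cite[Th.~1.1]{Lu1}.

For (v), observe that $S$, $S^{-1}$ and $(t,u)\mapsto g_tu$ are also
continuous for the topology of $X$, and so are $F$ and $q$. The subsequence
argument of Lemma~\ref{lem:slide} then shows, without change, that $\phi$ and
$\psi$ are continuous for that topology. $\Box$\vspace{2mm}

The uniqueness in Lemma~\ref{lem:slide} yields the functor property of the
chart; compare \cite[Th.~1.4, Cor.~1.5]{Lu1}. Let
$(\widehat H,\widehat X,\widehat\cL,\widehat A,\widehat B)$ be a second tuple
as in Theorem~\ref{th:main}, and mark all objects attached to it by a hat.
Let $J:H\to\widehat H$ be a linear map that restricts to a bounded map
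$X\to\widehat X$. Suppose that for some $r>0$,
\begin{equation}\label{e:J}
(Ju,Jv)_{\widehat H}=r(u,v),\qquad \widehat\cL\circ J=r\cL,\qquad
\widehat A\circ J=J\circ A,
\end{equation}
the last two identities holding near $\theta$ in $H$ and in $X$
respectively. In \cite{Lu1}, $J$ is the $k$-fold iteration of loops and
$r=k$.

\begin{theorem}\label{th:functor}
Under (\ref{e:J}) one has $JH^*\subset\widehat H^*$ for $*=0,-,+$, and for
$(z,u)$ near the origin of $H^0\times H^\pm$,
$$
\hat h(Jz)=Jh(z),\qquad \widehat\Phi(Jz,Ju)=J\Phi(z,u).
$$
\end{theorem}

\noindent{\bf Proof}. Differentiating the last identity in (\ref{e:J}) gives
$\widehat B(\theta)J=JB(\theta)$ on $X$, hence on $H$. So both $J$ and its
adjoint carry eigenspaces into eigenspaces with the same eigenvalue. The
first fact gives the inclusions for $*=0,-$. The second gives the inclusion
for $*=+$, by taking orthogonal complements. Thus $J$ intertwines the
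projections and the flows, and $\hat q\circ J=rq$.

It follows that $(I-\widehat P^0)\widehat A(Jz+Jh(z))=0$ for small $z$, so
$\hat h(Jz)=Jh(z)$ by the local uniqueness in Step~1. For small $(z,u)$, the
point $J\phi_z(u)$ is small, lies on the orbit of $Ju$, and satisfies
$\widehat F(Jz,J\phi_z(u))=rq(u)=\hat q(Ju)$. By Lemma~\ref{lem:slide} it
equals $\hat\phi_{Jz}(Ju)$. $\Box$

\section{An abstract theorem on critical groups}\label{sec:2}

The splitting lemma enters the iteration argument of \cite{Lu1} through the
following statement, which corresponds to Claim~2.5 and Corollary~2.8(i)
there.

\begin{theorem}\label{th:iter}
Assume (\ref{e:J}), and suppose that $m^-=\widehat m^-$ and
$m^0=\widehat m^0$. Then $J$ induces an isomorphism
$$
J_*:C_*(\cL,\theta;\K)\to C_*(\widehat\cL,\theta;\K).
$$
\end{theorem}

\noindent{\bf Proof}. Put $c=\cL(\theta)$, $N(z,u)=\cL^\circ(z)+q(u)$, and
$$
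M=B_{H^0}(\epsilon)\times D_\epsilon,\qquad
M^-=B_{H^0}(\epsilon)\times B_{H^-}(\epsilon).
$$
For $Y\subset M$ let
$\Pi(Y)=(N_c\cap Y,(N_c\cap Y)\setminus\{(\theta,\theta)\})$. The chart
$\Phi$ identifies $C_*(\cL,\theta;\K)$ with the homology of $\Pi(M)$. The
homotopy
\begin{equation}\label{e:def}
(z,u)\mapsto(z,su^++u^-),\qquad 0\le s\le1,
\end{equation}
preserves $N_c$. It sends no other point of $N_c$ to the origin, since
$N(\theta,u^+)>c$ for $u^+\ne\theta$. So $\Pi(M^-)$ is a deformation retract
of $\Pi(M)$, and likewise for the second tuple.

After shrinking the domains, we may assume that
$\hat\epsilon=\sqrt r\,\epsilon$ and that Theorem~\ref{th:functor} holds on
all of $M$. In the two charts $J$ becomes $(z,u)\mapsto(Jz,Ju)$, and
$\widehat N(Jz,Ju)=rN(z,u)$. By the equality of dimensions, this map takes
$\Pi(M^-)$ homeomorphically onto $\widehat\Pi(\widehat M^-)$. The theorem
follows. $\Box$\vspace{2mm}

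\noindent{\bf Proof of Corollary~\ref{cor:shift}}. Give
$M_X=B_{H^0}(\epsilon)\times(D_\epsilon\cap X)$ the topology of $X$. The
homotopy (\ref{e:def}) is continuous on $M_X$ as well. Hence $\Pi(M^-)$ is a
deformation retract of both $\Pi(M_X)$ and $\Pi(M)$, and the first assertion
follows from Theorem~\ref{th:main}(v).

For the second, we apply to $N|_{M^-}$ the finite-dimensional case of the
classical shifting theorem (\cite{GM}, \cite[Th.~I.5.4]{Ch}). It says that if
a $C^2$ function $f$ has an isolated critical point at $0\in\R^n$ with
$d^2f(0)=0$, then the $j$th critical group of $f(z)-|y|^2$ at the origin of
$\R^n\times\R^m$ is isomorphic to $C_{j-m}(f,0;\K)$. The function
$f=\cL^\circ$ qualifies by (iii) and (iv). $\Box$

\begin{remark}\label{rm:J}
{\rm The identity $\widehat A\circ J=J\circ A$ holds for iteration maps
\cite[Rem.~3.3]{Lu1}. In the abstract setting of \cite[(1.20), (2.5)]{Lu1} it
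is presented as a consequence of the other assumptions, but it has to be
assumed. Take $H=X=\R$, $\widehat H=\widehat X=\R^2$, $Jx=(x,0)$ and
$$
\cL(x)=x^4/2,\qquad \widehat\cL(x,y)=(y-x^2)^2-x^4/2 .
$$
Then $\widehat\cL\circ J=\cL$, and both origins are isolated critical points
of index $0$ and nullity $1$. The reduced functions are $x^4/2$ and $-x^4/2$,
so the critical groups differ.}
\end{remark}

\section{Postscripts}\label{sec:3}

The proof in \cite{Lu1}, like those of the later versions in
\cite{Lu2,Lu3}, invokes a parameterized form of the theorem of Duc, Hung and
Khai \cite{DHK}, whose proof is outlined in \cite[App.~A]{Lu2}. That
construction uses strict concavity to maximize the functional over $H^-$, and
the finite dimension of $H^-$ to show that the maximum point varies
continuously. It then recenters at this point and rescales the two components
separately. One must still prove that the resulting map is injective, covers
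a neighborhood of the origin, and has a continuous inverse.
Lemma~\ref{lem:slide} replaces all of this. No maximization is needed, the
inverse is the same construction with $F$ and $q$ exchanged, and continuity,
at the origin as elsewhere, comes from the compactness of $[-T,T]$.

Several of our ingredients are known. Step~1 is the Lyapunov--Schmidt
reduction in $X$, as in Jiang \cite{JM} and \cite{Lu1}. Step~2 is a condensed
form of \cite[Step~2]{Lu1}, where the argument is credited to Skrypnik.
Inequality (\ref{e:mono}) appears in \cite[Step~3]{Lu1}, where it verifies
one of the hypotheses of \cite{DHK}. Abbondandolo and Schwarz \cite{AbSc}
treated the Lagrangian action as a Lyapunov function near nondegenerate
critical points. Asselle and Starostka \cite{AsSt} used the flow $g_t$, up to
time reversal, in the same way in order to construct Morse homology; see also
\cite[\S2]{ACS}. The retraction (\ref{e:def}) is standard and is used in
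\cite[\S2]{Lu1}.

The idea of moving a point along a flow line until a quadratic form takes the
value of the functional is taken from the proof of the $C^2$ splitting lemma
in Chang's book \cite[Th.~I.5.1]{Ch}. That proof needs the remainder
$F(z,u)-\frac12(B(\theta)u,u)$ to be small compared with $\|u\|^2$, which is
false in the present setting. For example, consider
$\int_0^1(\ell(\dot u)+u^2/2)\,dt$ on $W^{1,2}(\R/\mathbb Z)$. Let $\ell$ be
smooth and even, with $\ell''$ between two positive constants, $\ell(0)=0$
and $\ell(1)\ne\ell''(0)/2$. For a tent function with slopes $\pm1$ and
support of length $\eta$, the remainder is $\eta(\ell(1)-\ell''(0)/2)$, while
$\|u\|^2=\eta+O(\eta^3)$. The observation added in this note is that no
smallness is needed. The crude bounds (\ref{e:two}) place $F$ between
$q\circ g_{-T}$ and $q\circ g_T$, and together with (\ref{e:mono}) this is
enough.

In \cite[Th.~2.1(b)]{Lu2} the chart is shown to be a homeomorphism for the
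topology of $X$ on the finite-dimensional slice $M^-$, whereas
Theorem~\ref{th:main}(v) gives this on all of $M_X$. For earlier comparisons
of the critical groups in $X$ and in $H$, see \cite{JM} and
\cite[Cor.~2.5, Th.~2.10]{Lu2}. Since the hypotheses of
Theorem~\ref{th:main} are those of \cite{Lu1}, their verification for the
Lagrangian action in \cite[\S3]{Lu1} is unaffected. We have not reproved that
part, nor the dynamical applications.

\end{document}
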